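\documentclass[oneside]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Zh}{\widehat{\mathbb{Z}}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}

\title[A Counting Proof of Equidistribution on Kuga--Sato Varieties]
{A Counting Proof of the Equidistribution of Genus Orbits on Kuga--Sato Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

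\begin{document}

\begin{abstract}
Khayutin's theorem states that strict sequences of toral packets for
$\mathbf{SL}_2\ltimes(\mathbb{G}_a^2)^r$, and hence genus orbits of special points on
Kuga--Sato varieties, equidistribute under a splitting condition at two fixed primes.
We give a short proof. As in earlier work, measure rigidity reduces the theorem to
non-concentration near the zero section. We show that concentration would make the
$p$-adic roots of reduced binary forms predictable, which contradicts Linnik's basic lemma.
The proof needs no relative trace formula, subconvex bound, sieve or exclusion of
Landau--Siegel zeros. The only input from the theory of $L$-functions is Siegel's class
number estimate.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
This note reproves the main theorem of Khayutin \cite{Kh}. We recall its arithmetic meaning
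and then state it in the dynamical form in which it is proved.

\subsection{Genus Orbits of Special Points}
A special point of the $r$-fold Kuga--Sato variety consists of a CM elliptic curve, a level
structure and $r$ torsion points. Its orbit under
$\operatorname{Gal}(\bar\Q/\Q^{\mathrm{ab}})$ is called a genus orbit. Such an orbit may
meet every fiber over the modular curve in boundedly many points, so its equidistribution
cannot in general be checked fiber by fiber. By complex multiplication, genus orbits are
images of the ad\`elic torus orbits defined next.

\subsection{Equidistribution of Torus Orbits}
Put $\bG=\mathbf{SL}_2$, $\bV=\mathbb{G}_a^2$ and $\bP^r=\bG\ltimes\bV^{\oplus r}$.
Square brackets denote images modulo rational points on the left.

\begin{defi}
Let $\bT<\bG$ be a maximal $\Q$-torus and let $(l,x)\in\bP^r(\A)$ satisfy
$l_\infty^{-1}\bT(\R)l_\infty=\mathbf{SO}_2(\R)$ and $x_\infty=0$. We call
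\[
\cH=[\bT(\A)(l,x)]\subset[\bP^r(\A)]
\]
a \emph{packet}; in \cite{Kh} it is a $K_\infty$-invariant homogeneous toral set. Its
\emph{periodic measure} is the image of the Haar probability measure of $[\bT(\A)]$.

The span of $\bT(\Q)$ in $M_2(\Q)$ is an imaginary quadratic field $E$. The elements of
$E$ mapping $l_f\Zh^2$ into itself form an order, whose discriminant we write as $-D$ and
whose conductor is the \emph{conductor} of $\cH$. The \emph{torsion order} $N$ is the order
of $l_f^{-1}x_f$ in $(\A_f/\Zh)^{2r}$.

For $0\ne m\in\Q^r$ define $\pi_m\colon\bP^r\to\bP^1$ by
$\pi_m(g,y_1,\dots,y_r)=(g,\sum m_jy_j)$. A sequence of packets $\cH_i$ is \emph{strict} if
$D_i\to\infty$ and, for every such $m$, the torsion order of $\pi_m(\cH_i)$ tends to infinity.
\end{defi}

\begin{thm}[{\cite[Theorem 1.5]{Kh}}]\label{thm:main}
Let $\cH_i\subset[\bP^r(\A)]$ be a strict sequence of packets. Suppose that two distinct
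primes $p,q$ split in every $E_i$, and that the conductors and torsion orders of the $\cH_i$
have bounded valuations at $p$ and $q$. Then the periodic measures $\mu_i$ converge weak-$*$
to the Haar probability measure on $[\bP^r(\A)]$.
\end{thm}

The applications to Galois orbits and to the orthogonal grids of Aka, Einsiedler and Shapira
\cite{AES} are derived from this statement in \cite[\S7.2, \S8]{Kh}.

\subsection{Earlier Proofs}
Khayutin uses the joining theorem of Einsiedler and Lindenstrauss \cite{EL} to reduce the
problem to non-concentration on periodic $\bG(\A)$-orbits. He bounds the concentration by a
relative trace formula and subconvexity. Di, Wang and Yang \cite{DWY} have shown that the
index estimate \cite[Lemma 6.13]{Kh} used there is false. They repair that argument when
$N\ll D^A$ with $A<1/16$. They obtain the full theorem by adding a sieve and the recently
announced exclusion of Landau--Siegel zeros (see \cite{OAI} for Dirichlet $L$-functions).
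Their result also covers totally real base fields, which we do not consider.

\subsection{Methods}
We keep Khayutin's reduction and replace the rest. Apart from textbook material we quote
three results: Siegel's estimate (Theorem \ref{thm:siegel}), the Venkov--Pall bound
(Theorem \ref{thm:VP}) and the joining theorem (Theorem \ref{thm:EL}). No lemma of
\cite{Kh} or \cite{DWY} is assumed.

\subsubsection*{Thin Neighborhoods}
An elementary count shows that a neighborhood of the zero section of radius $D^{-\eta}$ has
small mass. The count loses a factor $D^{o(1)}$, so it says nothing about a fixed radius.
The analytic tools of the earlier proofs serve to avoid such a loss. Our argument tolerates it.

\subsubsection*{Predicting Digits}
Suppose that a positive proportion of a packet is near the zero section. By the count, one
can find two visits, a time $o(\log D)$ apart for the action at $q$, which are caused by
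different vectors. The difference is a non-zero lattice vector that is very short at $p$.
Half of the time its direction predicts many $p$-adic digits of a root of the associated
binary form. Linnik's basic lemma says that these digits cannot be compressed. It remains
to see that keeping track of the torsion point costs less than the predictions save, and
for this we use the action at $q$ once more.

The use of the basic lemma follows Linnik \cite{Lin} as presented in \cite{ELMV,Wie}. That a
short vector determines half of an excursion is the mechanism behind the entropy bound in
the cusp in \cite{ELMV}. Limiting the branching at one prime by near-orthogonality along the
other is modeled on Host's argument \cite{Host}.

\subsection{Organization of the Paper}\hfill\\
In \S\ref{sec:prelim} we describe packets by grids and binary forms.\\
In \S\ref{sec:limits} we prove equidistribution on the base and apply measure rigidity.\\
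In \S\ref{sec:thin} we bound the mass of thin neighborhoods of the zero section.\\
In \S\ref{sec:noncon}, which contains the new argument, we prove non-concentration.\\
In \S\ref{sec:end} we deduce Theorem \ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}
\subsection{Notations}
\begin{enumerate}
\item We write $|\cdot|$ for the Euclidean norm on $\R^2$ and $\|\cdot\|$ for the maximum
norm on $\Q_\ell^2$. Local vectors and group elements are regarded as ad\`elic ones that are
trivial at the other places.
\item Groups act by $g.[h]=[hg^{-1}]$. Put $a=\operatorname{diag}(p,p^{-1})\in\bG(\Q_p)$ and
$b=\operatorname{diag}(q,q^{-1})\in\bG(\Q_q)$.
\item We always consider a sequence of packets with $D\to\infty$. We drop the index $i$,
take $i$ large, and pass to subsequences freely. A set depending on $i$ is \emph{negligible}
if its periodic measure $\mu$ tends to $0$.
\item An integer $n$ depending on $i$ is \emph{logarithmic} if $n\gg\log D$ and $(pq)^{4n}\le D$.
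\end{enumerate}

\begin{lem}\label{lem:soft}
Let $\beta>0$.
\begin{enumerate}
\item A family of events of probability at least $\beta$, whose pairwise intersections have
probability at most $\beta^2/2$, has at most $2/\beta$ members.
\item For a probability-preserving map, a set that is visited at most $M$ times in any $n$
consecutive steps has measure at most $M/n$. In particular, the points of a set $W$ that
return to $W$ at fewer than $\beta n$ of the times $1,\dots,n$ have measure at most $\beta+1/n$.
\end{enumerate}
\end{lem}
\begin{proof}
If $M$ of the events have probabilities adding up to $\sigma\ge M\beta$, Cauchy--Schwarz gives
$\sigma^2\le\sigma+M^2\beta^2/2\le\sigma+\sigma^2/2$, so $\sigma\le2$. The first claim in (2)
follows by averaging. For the second, look at the first such point in an orbit segment.
\end{proof}

\subsection{Normalized Packets}
A packet is \emph{normalized} if, for $\ell=p,q$, the torus $l_\ell^{-1}\bT l_\ell$ is
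diagonal and $x_\ell=0$. Then $\mu$ is invariant under $a$ and $b$, and $DN$ is prime to $pq$.

\begin{lem}\label{lem:normal}
It suffices to prove Theorem \ref{thm:main} for normalized packets.
\end{lem}
\begin{proof}
For $\gamma\in\bG(\Q)$ the data $(\gamma\bT\gamma^{-1},\gamma l,\gamma x)$ define the same
packet. By strong approximation we may therefore take $l_f\in\bG(\Zh)$. Then $E$ contains an
integral matrix with eigenvalues $\pm\sqrt{-D}$. For $\ell=p,q$ these lie in $\Q_\ell$ and
have bounded valuation. If primitive eigenvectors for the two eigenvalues are proportional
modulo $\ell^j$, then $\ell^j\mid2\sqrt{-D}$. Hence a bounded $g_\ell\in\bG(\Q_\ell)$
diagonalizes $\bT$. The vector $x_\ell$ is bounded too. So replacing $(l_\ell,x_\ell)$ by
$(g_\ell,0)$ is a right translation by an element of a fixed compact set. This does not
affect convergence to the Haar measure. It changes $D$ and the torsion order of each
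$\pi_m(\cH)$ by bounded factors.
\end{proof}

\subsection{Grids}
Write $\bP=\bP^1$, and let $(g,y)\in\bP(\A)$ act on $\A^2$ by $v\mapsto gv+y$. We identify
$[h]\in[\bP(\A)]$ with the \emph{grid} $z=h^{-1}\Q^2\subset\A^2$; the action on grids is then
the obvious one. The image of $z$ in $[\bG(\A)]$ is the \emph{lattice} $\Lambda_z=z-z$. A
non-zero lattice vector is non-zero at every place. For $c\in\Q^\times$ the map $\pi_c$ is
$z\mapsto cz$. It preserves lattices and sends normalized packets to normalized packets. If
$c$ is a power of $p$ or $q$, it also preserves their torsion orders. Put
\[
B(\rho;j,k)=\{v\in\A^2: |v_\infty|\le\rho,\ v_f\in p^jq^k\Zh^2\},\qquad B(\rho)=B(\rho;0,0).
\]
Let $\lambda(z)$ be the least $\rho$ with $\Lambda_z\cap B(\rho)\neq\{0\}$. The sets
$\{\lambda\ge\eps\}$ form a compact exhaustion of the space of grids.

By strong approximation and reduction theory we can choose measurably a \emph{frame}
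\[
\phi_z=(g_z,y_z)\in\bP(\R)\times\bP(\Zh),\qquad z=\phi_z\Q^2,
\]
such that the form $|g_{z,\infty}v|^2$ is reduced and $y_{z,\infty}\in g_{z,\infty}[0,1)^2$.
The entries of $\phi_{z,\infty}^{\pm1}$ are $O(1/\lambda(z))$.

\subsection{Directions}
Let $\theta(z)\in\mathbb{P}(\Q_p^2)$ be the line spanned by $g_{z,p}^{-1}e_1$, and let
$\theta_s(z)$ be its reduction modulo $p^{2s}$. For $s\ge1$ there are at most $2p^{2s}$
possible values of $\theta_s$, and each has $p^2$ lifts to a value of $\theta_{s+1}$.

Given $k\ge1$, call a vector $w$ with $w_p\ne0$ \emph{stable} if the line spanned by $w_p$ is
congruent to that of $e_1$ modulo $p^{2k}$. Call it \emph{unstable} if the same holds with
$e_2$, and \emph{neutral} otherwise.

\begin{lem}\label{lem:dir}
Let $z,z'$ be grids, $g=g_zg_{z'}^{-1}$ and $s\ge0$.
\begin{enumerate}
\item $\theta_s(z)=\theta_s(z')$ if and only if $a^sg_pa^{-s}\in\bG(\Z_p)$.
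\item If $a^sw$ and $a^sgw$ are both stable for some $w$, then $\theta_{s+k}(z)=\theta_{s+k}(z')$.
\item For any $w$, at most $2k$ of the vectors $a^jw$, $j\in\Z$, are neutral.
\end{enumerate}
\end{lem}
\begin{proof}
Both conditions in (1) say that $g_p$ fixes the line of $e_1$ modulo $p^{2s}$. The matrix $a$
multiplies slopes by $p^{-2}$, which gives (3). It also shows that in (2) the lines of $w_p$
and $g_pw_p$ are both congruent to that of $e_1$ modulo $p^{2(s+k)}$.
\end{proof}

These definitions, and all statements about them, have versions in which $(p,a)$ is replaced
by $(q,b)$, and versions in which $e_1,e_2$ are exchanged and time is reversed.

\subsection{Binary Forms and the Class Number}\label{sec:forms}
Let $z$ lie in a packet $\cH\subset[\bP(\A)]$. Multiplying $(l,x)$ on the left by elements of
$\bT(\A)$ and $\bG(\Q)$, and conjugating $\bT$ accordingly, we can arrange that
$z=(l,x)^{-1}\Q^2$ and $l=g_z^{-1}$. We say that these data are \emph{based at $z$}. Then
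$\bT=\mathbf{SO}(Q_z)$, where
\[
Q_z(v)=\tfrac12\sqrt D\,|g_{z,\infty}v|^2
\]
is a reduced primitive integral form of discriminant $-D$. If $\cH$ is normalized, then
$\theta(z)$ is an eigenline of $\bT(\Q_p)$, and hence a root of $Q_z$.

Put $U_\ell=\bT(\Q_\ell)\cap\bG(\Z_\ell)$ and $U=\prod_\ell U_\ell$. The group
$\bT(\Q)\backslash\bT(\A_f)/U$ parametrizes the proper classes in the genus of $Q_z$. So as
$z$ varies over $\cH$, the form $Q_z$ is uniformly distributed among the reduced forms of one
genus. Let $h$ be their number. Siegel's theorem \cite{Sie}, the class number formula for
orders and Gauss's count of genera \cite[\S3, \S7]{Cox} give the following.

\begin{thm}\label{thm:siegel}
We have $h=D^{1/2+o(1)}$ as $D\to\infty$, whether or not $-D$ is fundamental.
\end{thm}

\section{Limits of Periodic Measures}\label{sec:limits}
In \S\S\ref{sec:basic}--\ref{sec:base} the packets are normalized and $r=1$. Given a parameter
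$\delta\to0$ with $\delta=D^{-o(1)}$, call $z$ \emph{thick} if $\lambda(z)>10\delta$. We write
binary forms as $Q=\alpha_1\xi_1^2+\alpha_2\xi_1\xi_2+\alpha_3\xi_2^2$.

\subsection{Linnik's Basic Lemma}\label{sec:basic}
\begin{thm}[Venkov, Pall; {\cite[Proposition 3.4]{ELMV}}]\label{thm:VP}
Fix a non-degenerate integral ternary form $F$. Consider a non-degenerate integral binary form
with coefficients at most $H$ in absolute value, and let $f^2$ be the largest square dividing
all of them. This form has $O_{F,\eps}(fH^\eps)$ embeddings into $(\Z^3,F)$ modulo
$\mathbf{SO}_F(\Z)$.
\end{thm}

\begin{lem}\label{lem:linnik}
If $n$ is logarithmic, then
\[
\mu\times\mu\,\{(z,z')\text{ both thick}:\theta_n(z)=\theta_n(z')\}\le p^{-2n}D^{o(1)}.
\]
Consequently, for fixed $\eps>0$, a set of thick grids on which $\theta_n$ takes at most
$p^{(2-\eps)n}$ values is negligible.
\end{lem}
\begin{proof}
For such a pair put $Q=Q_z$, $Q'=Q_{z'}$ and
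$\Delta=\alpha_2\alpha_2'-2\alpha_1\alpha_3'-2\alpha_1'\alpha_3$. Then
\[
\operatorname{disc}(\xi_1Q+\xi_2Q')=-D\xi_1^2+2\Delta\xi_1\xi_2-D\xi_2^2 .
\]
Thickness gives $|\Delta|\le D^{1+o(1)}$. As both forms are positive definite, $\Delta=\pm D$
only if $Q=Q'$. The forms share a root modulo $p^{2n}$, and moving it to $e_1$ shows that
$\Delta^2\equiv D^2\pmod{4p^{2n}}$. Since $p\nmid D$, it follows that $p^{2n}$ divides one of
the integers $(\Delta\pm D)/2$.

Suppose $Q\ne Q'$, and let $f^2$ be the largest square dividing $D$ and $2\Delta$. One of
$2(\Delta\pm D)$ is a non-zero multiple of $f^2p^{2n}$. So for given $f$ there are at most
$D^{1+o(1)}f^{-2}p^{-2n}$ values of $\Delta$. Apply Theorem \ref{thm:VP} with
$F=\operatorname{disc}$. Each orbit contains $O(1)$ pairs of reduced forms, so each $\Delta$
arises from at most $fD^{o(1)}$ pairs. Summing over $f$, the measure in question is at most
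\[
h^{-2}\bigl(h+D^{1+o(1)}p^{-2n}\bigr)\le p^{-2n}D^{o(1)}.
\]
The last assertion follows by Cauchy--Schwarz.
\end{proof}

\subsection{Equidistribution on the Base}\label{sec:base}
The next statement is a form of Linnik's theorem. We include a proof because we need it for a
single genus, an arbitrary conductor and all levels.

\begin{prop}\label{prop:base}
The image of $\mu$ in $[\bG(\A)]$ converges to the Haar probability measure.
\end{prop}
\begin{proof}
For given $\alpha_1$, the congruence $\alpha_2^2\equiv-D\pmod{4\alpha_1}$ has
$O(2^{\omega(\alpha_1)}f)$ solutions, where $f^2$ is the largest square dividing $4\alpha_1$
and $D$. Hence at most $AD^{o(1)}$ reduced forms have $\alpha_1\le A$, and
$\mu\{\lambda\le\rho\}\le\rho^2D^{o(1)}$ uniformly in $\rho$. We can therefore choose $\delta$
so that the grids that are not thick are negligible.

Compactify $[\bG(\A)]$ by adding $\mathbb{P}(\Q_p^2)$: lattices converge to a line if
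$\lambda\to0$ and the lines spanned at $p$ by their shortest vectors converge to it. All
vectors of a lattice that lie in $B(1/2)$ are proportional. So the action of $\bG(\A)$ extends
continuously, through $\bG(\Q_p)$ on the boundary. Let $\nu$ be a limit of the images of $\mu$
in this compact space.

Condition $\mu$ on the thick grids, and partition them into $D^{o(1)}$ cells so that
$g_zg_{z'}^{-1}\to e$ in $\bG(\A)$, uniformly for $z,z'$ in a common cell. For logarithmic $n$,
Lemma \ref{lem:linnik} and Jensen's inequality bound the Shannon entropy from below:
\[
H(\theta_n\mid\text{cell})\ge(2-o(1))\,n\log p .
\]
Fix $k$. By the chain rule there is $s\ge1$, depending on $i$, with
$H(\theta_{s+k}\mid\theta_s,\text{cell})\ge2k\log p-o(1)$. Thus on atoms of
$(\theta_s,\text{cell})$ of total mass $1-o(1)$, the variable $\theta_{s+k}$ is asymptotically
uniform on its $p^{2k}$ possible values.

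Fix $z'$ in such an atom. For $z$ in the same atom, Lemma \ref{lem:dir}(1) lets us write
\[
a^sg_zg_{z'}^{-1}a^{-s}=\sigma\,u(\xi),\qquad
u(\xi)=\begin{pmatrix}1&0\\ \xi&1\end{pmatrix},\quad\xi\in\Z_p,
\]
where $\sigma_p$ is upper triangular and $\sigma\to e$ uniformly. This element maps
$a^s\Lambda_{z'}$ to $a^s\Lambda_z$. Moreover $\xi\bmod p^{2k}$ and $\theta_{s+k}(z)$ determine
each other, so $\xi$ is asymptotically uniform modulo $p^{2k}$. Since $\mu$ is $a^s$-invariant,
letting $i\to\infty$ and then $k\to\infty$ shows that $\nu$ is $u(\Z_p)$-invariant. By symmetry
it is invariant under the transposed group. It is also $a$-invariant, and hence
$\bG(\Q_p)$-invariant.

There is no non-zero finite $\bG(\Q_p)$-invariant measure on the projective line, so $\nu$ is
carried by $[\bG(\A)]$. Its lift to $\bG(\Q_p)\times\bG(\A^{(p)})$ is the product of a Haar
measure and a left $\bG(\Q)$-invariant Radon measure. The second factor is a Haar measure too,
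because $\bG(\Q)$ is dense in $\bG(\A^{(p)})$.
\end{proof}

\subsection{Measure Rigidity}
Let $S$ be a finite set of places containing $\infty,p,q$. Let $\Z_S$ be the ring of
$S$-integers and $\Gamma=\bP^r(\Z_S)$.

\begin{thm}[{\cite[Theorem 1.6]{EL}}]\label{thm:EL}
Let $\nu$ be an $\langle a,b\rangle$-invariant ergodic probability measure on
$\Gamma\backslash\bP^r(\Q_S)$ that projects to the Haar measure on
$\bG(\Z_S)\backslash\bG(\Q_S)$. Then $\nu$ is the Haar measure on an orbit $\Gamma Hg$, where
$g\in\bP^r(\Q_S)$ and $H$ has finite index in $\bH(\Q_S)$ for a $\Q$-subgroup $\bH\le\bP^r$.
\end{thm}

The hypotheses of \cite{EL} hold in this special case: $\bP^r$ is perfect, $\bP^r(\Q_S)$ is
generated by unipotents, and $(s,t)\mapsto a^sb^t$ is a proper diagonal homomorphism whose
eigenvalues are powers of $p$ at $p$, powers of $q$ at $q$, and $1$ elsewhere.

\begin{defi}
Let $\cS\subset[\bP(\A)]$ be the set of grids containing a vector $v$ with $v_p=v_q=0$.
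\end{defi}

The following is the reduction of \cite[\S3]{Kh}; compare also \cite[\S2]{DWY}.

\begin{prop}\label{prop:rigid}
Let $\mu_\infty$ be an $\langle a,b\rangle$-invariant probability measure on $[\bP^r(\A)]$ that
projects to the Haar measure on $[\bG(\A)]$. If $\mu_\infty(\pi_m^{-1}\cS)=0$ for all
$0\ne m\in\Z^r$, then $\mu_\infty$ is the Haar measure.
\end{prop}
\begin{proof}
It is enough to treat the image of $\mu_\infty$ in $\Gamma\backslash\bP^r(\Q_S)$ for each $S$.
The element $a$ is ergodic on the base, by Mautner's lemma and strong approximation. So Theorem
\ref{thm:EL} applies to almost every ergodic component $\nu$. The group $\bH$ maps onto $\bG$,
since otherwise the orbit would project to a null set. If $\bH=\bP^r$ then $\nu$ is Haar,
because $\bP^r(\Q_S)$ is generated by divisible groups and so has no proper subgroup of finite
index.

Otherwise $\bH\cap\bV^{\oplus r}$ is a proper subrepresentation, and some $\pi_m$ with
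$0\ne m\in\Z^r$ kills it. Then $\pi_m(\bH)\to\bG$ is an isomorphism. The element above $-1$ is
central and has a unique fixed point $u\in\Q^2$, so all of $\pi_m(\bH)$ fixes $u$. Replacing $m$
by a multiple, we may assume $u\in\Z^2$. Then for $\nu$-almost every $\Gamma g'$ the set
$\pi_m(g')^{-1}\Z_S^2$ contains $v=\pi_m(g)^{-1}u$. By invariance it also contains $av$ and $bv$.
The lattice vectors $av-v$ and $bv-v$ vanish at $\infty$, so they are zero. Hence $v_p=v_q=0$,
and $\nu$-almost every point has all its ad\`elic lifts in $\pi_m^{-1}\cS$. As there are
countably many $m$, such components have total weight zero.
\end{proof}

\section{Thin Neighborhoods of the Zero Section}\label{sec:thin}
\begin{prop}\label{prop:thin}
Consider normalized packets in $[\bP(\A)]$ with $D,N\to\infty$. If $\eta>0$ is fixed and
$\rho\ll D^{-\eta}$, then the set of grids meeting $B(\rho)$ is negligible.
\end{prop}

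\subsection{A Local Estimate}
Take data based at a point $z$ of the packet, and put $Q=Q_z$ and
\[
J=\begin{pmatrix}-\alpha_2&-2\alpha_3\\2\alpha_1&\alpha_2\end{pmatrix}.
\]
Then $J^2=-D$ and $\bT=\{X+YJ:X^2+DY^2=1\}$. Also $Q(Jv)=DQ(v)$, and $\det(u,Jv)$ is a symmetric
bilinear form with $\det(v,Jv)=2Q(v)$. Let $\tau=\prod\tau_\ell$ be the Haar measure on
$\bT(\A_f)$ with $\tau_\ell(U_\ell)=1$. On $\Q_\ell$ normalize $\operatorname{vol}(\Z_\ell)=1$.

\begin{lem}\label{lem:local}
For $0\ne v\in\Q_\ell^2$, Borel sets $I_1,I_2\subset\Q_\ell$ and $M>0$,
\[
\tau_\ell\{t:tv\in I_1\times I_2,\ \|Jtv\|\ge M\}\le
8(\operatorname{vol}I_1+\operatorname{vol}I_2)/M .
\]
\end{lem}
\begin{proof}
Define the invariant form $\varpi$ on $\bT$ by $t^{-1}dt=J\varpi$, so that $d(tv)=Jtv\,\varpi$.
The map $t\mapsto tv$ injects into a level curve of $Q$, on which each coordinate takes any value
at most twice. Changing variables to the $j$-th coordinate where $|(Jtv)_j|_\ell\ge M$, we bound
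the $|\varpi|$-measure of the set by $2(\operatorname{vol}I_1+\operatorname{vol}I_2)/M$.

For $t=(1+sJ)(1-sJ)^{-1}$ we have $\varpi=2\,ds/(1+Ds^2)$. This $t$ lies in $U_\ell$ if
$s\in\Z_\ell$ and $1+Ds^2$ is a unit. Hence $U_\ell$ has $|\varpi|$-measure at least $1-2/\ell$
for odd $\ell$, and at least $1/4$ for $\ell=2$.
\end{proof}

\subsection{The Global Count}
\begin{proof}[Proof of Proposition \ref{prop:thin}]
By Proposition \ref{prop:base} we may restrict to grids with $\lambda\ge\sqrt\rho$. For
$t\in\bT(\A)$, the grid $z_t=(l,x)^{-1}t^{-1}\Q^2$ meets $B(\rho)$ exactly when some $v\in\Q^2$
satisfies
\begin{equation}\label{eq:crit}
t_f^{-1}v\in x_f+\Zh^2,\qquad 2Q(v)\le\rho^2\sqrt D .
\end{equation}
The order of $Jx_f$ modulo $\Zh^2$ does not depend on the base point. We may assume that it
either tends to infinity or is constant.

\smallskip\noindent\emph{Case 1: the order tends to infinity.}
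There is a prime $\ell$, depending on $i$, with $M=\|Jx_\ell\|\to\infty$. We treat each
$U_\ell$-orbit in the packet separately, taking data based at one of its points. Let
$t=X+YJ\in U_\ell$. Since $Q$ is primitive, $2Y\in\Z_\ell$. From $(X-1)(X+1)=-DY^2$ we get
$X\in\pm1+\frac D8\Z_\ell$. As $\|Dx_\ell\|=\|J^2x_\ell\|\le M$, it follows that
\[
tx_\ell\in\pm x_\ell+(8M)^{-1}\Z_\ell^2 .
\]
So the vectors $v$ that satisfy \eqref{eq:crit} for some $t\in U_\ell$ lie in two cosets of
$(8M)^{-1}\Z^2$. They also satisfy $|v|\ll\rho/\lambda\le\sqrt\rho$. Each coordinate of $v$, and
hence each coordinate of $tx_\ell$ modulo $\Z_\ell$, is therefore confined to $O(M\sqrt\rho+1)$
values. Since $\|Jtx_\ell\|=M$, Lemma \ref{lem:local} shows that the relevant $t\in U_\ell$ have
measure $O(\sqrt\rho+1/M)=o(1)$.

\smallskip\noindent\emph{Case 2: the order is constant.}
Multiplying the grids and $\rho$ by this constant, we may assume $Jx_f\in\Zh^2$. Then
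$Dx_f\in\Zh^2$. Since $N\to\infty$, a vector $v$ as in \eqref{eq:crit} is non-zero. Put
$A=Q(v)$; then $D^2A$ is a positive integer less than $D^3$. Let $c$ be the largest integer
composed of primes dividing $2D$ such that $Jt_f^{-1}v\in c\Zh^2$. The vector $Jv/c$ shows that
$\lambda(z_t)\le\rho\sqrt D/c$, so $c\le\sqrt{\rho D}$. The number of possible $c$ is
$D^{o(1)}$, being at most $D^\eps\prod_{\ell\mid2D}(1-\ell^{-\eps})^{-1}$ for every $\eps>0$.

If $y,y'\in x_f+\Zh^2$ and $Jy,Jy'\in c\Zh^2$, then
\[
2Q(y)-2Q(y')=\det(y-y',J(y+y'))\in c\Zh .
\]
So for given $c$ there are at most $1+\rho^2\sqrt D/c$ values of $A$.

Fix $c$ and $A$. The group $\bT(\Q)$ is transitive on the rational solutions of $Q(v)=A$, so we
may fix $v$ as well and bound the $\tau$-measure of the admissible $t_f$. At $\ell\mid2D$, Lemma
\ref{lem:local} gives the bound $16/|c|_\ell$. At $\ell\nmid2D$ we have $x_\ell\in\Z_\ell^2$ and
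the bound is $1+\operatorname{val}_\ell A$. Indeed, either $Q\simeq\xi_1\xi_2$ over $\Z_\ell$ or
$\bT(\Q_\ell)=U_\ell$. By the divisor bound, the product is at most $cD^{o(1)}$. The quotient
$\bT(\Q)\backslash\bT(\A_f)$ has volume $h/\#(\bT(\Q)\cap U)\ge h/6$. So the total mass is at most
\[
\frac{D^{o(1)}}{h}\sum_c c\Bigl(1+\frac{\rho^2\sqrt D}{c}\Bigr)\le D^{o(1)}\sqrt\rho=o(1).
\qedhere
\]
\end{proof}

\section{Non-Concentration Near the Zero Section}\label{sec:noncon}
\begin{thm}\label{thm:noncon}
Consider normalized packets in $[\bP(\A)]$ with $D,N\to\infty$ whose periodic measures converge
to $\mu_\infty$. Then $\mu_\infty(\cS)=0$.
\end{thm}

\subsection{Standing Assumptions}
Assume that $\mu_\infty(\cS)>0$. Every ad\`elic vector has a multiple that is integral at all
primes. So after multiplying all grids by a fixed integer, there are $\rho_0,c>0$ such that, for
every fixed $K$, the open set of grids meeting the interior of $B(\rho_0;2K,K)$ has
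$\mu_\infty$-measure greater than $2c$. The same then holds for $\mu$ if $K\to\infty$ slowly
enough, and we may take $K=o(\log D)$. Put
\[
\delta=\rho_0p^{-K},\qquad k=\lfloor\sqrt K\rfloor .
\]
These values are used from now on in the definitions of \emph{thick} and \emph{stable}. By
Proposition \ref{prop:base}, the grids that are not thick are negligible. Replace each packet by
its multiple by $p^{-K}$. Then
\[
Z=\{z\text{ thick}:z\text{ meets }B(\delta;K,K)\}\qquad\text{satisfies}\qquad\mu(Z)\ge c .
\]
We use repeatedly that two vectors of a thick grid, or of its lattice, are equal if their
difference lies in $B(10\delta)$. In particular each $z\in Z$ has a unique vector
$v(z)\in B(\delta;K,K)$, and
\begin{equation}\label{eq:persist}
v(a^sz)=a^sv(z)\qquad\text{if }z,a^sz\in Z\text{ and }|s|\le K .
\end{equation}

\subsubsection*{Cells}
Partition the thick grids into $\delta^{-O(1)}=D^{o(1)}$ \emph{cells} by specifying the entries
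of $\phi_{z,\infty}$ up to $\delta^3$. For $z,z'$ in one cell, the real components of
$\phi_z\phi_{z'}^{-1}$ and of $g_zg_{z'}^{-1}$ move each point of the unit disc by at most
$\delta$. Their finite components are integral.

\subsubsection*{Marks}
Let $I\subset[0,n]$ be a non-empty set of integers. Its \emph{marks} $s_1<\dots<s_L$ are defined
by $s_1=\min I$ and $s_{j+1}=\min\{s\in I:s\ge s_j+k\}$. Then $Lk\ge\#I$. If $n$ is logarithmic,
then $L\le n/k+1=o(n)$, so there are only $e^{o(n)}$ possible sequences of marks.

\subsection{A Short Lattice Vector}
\begin{lem}\label{lem:W0}
After possibly exchanging the coordinate axes at $p$, there are a constant $\beta>0$, a positive
integer $t_0=o(\log D)$ and a set $W_0\subset Z\cap b^{-t_0}Z$ with $\mu(W_0)\ge4\beta$, such that
for $z\in W_0$ the vector
\[
w(z)=v(z)-b^{-t_0}v(b^{t_0}z)\in\Lambda_z
\]
is non-zero and stable at $p$.
\end{lem}
\begin{proof}
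A grid $z$ meets $B(1;0,j)$ exactly when $q^{-j}z$ meets $B(q^{-j})$. By Proposition
\ref{prop:thin} this event is negligible for $j=\lceil\eta\log D\rceil$ and every fixed $\eta>0$.
By a diagonal argument it is negligible for some positive $j=o(\log D)$.

Apply Lemma \ref{lem:soft}(1) to $Z,b^{-2j}Z,b^{-4j}Z,\dots$. It gives a positive multiple
$t_0=O(j)$ of $2j$ such that $Z'=Z\cap b^{-t_0}Z$ has measure at least $c^2/2$. If $z\in Z'$ and
$w(z)=0$, then both $v(z)$ and $b^{t_0}v(z)$ lie in $B(\delta)$. Hence
$b^{t_0/2}v(z)\in B(1;0,j)$, and such $z$ are negligible.

By \eqref{eq:persist}, $w(a^sz)=a^sw(z)$ whenever $z,a^sz\in Z'$ and $|s|\le K$. By Lemmas
\ref{lem:dir}(3) and \ref{lem:soft}(2), the $z\in Z'$ with $w(z)$ neutral have measure at most
$2k/K=o(1)$. So either the stable or the unstable case has measure at least $c^2/5$. Take
$\beta=c^2/20$.
\end{proof}

\subsection{Visits Along the Second Prime}
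\begin{lem}\label{lem:sparse}
Fix $\eps>0$ and let $n$ be logarithmic. Every $z$ outside a negligible set has the following
property. For all $y\in\Q_p^2$ with $1<\|y\|\le q^{\eps n/10}$, the lattice $b^t\Lambda_z$ meets
$y+B(4\delta;0,K)$ for at most $\eps n$ of the times $t\in[1,n]$.
\end{lem}
\begin{proof}
In this proof $\theta$ and stability refer to the prime $q$. By Markov's inequality we may assume
that $z$ and $b^{n+1}z$ are thick, and that $b^tz$ is thick for all but $o(n)$ times $t\in[1,n]$.

Suppose that $y$ violates the property for $z$. At each of the times in question at which $b^tz$
is thick, let $w_t\in\Lambda_z$ be the vector with $b^tw_t\in y+B(4\delta;0,K)$. It is non-zero
because $y\notin\Z_p^2$. If $|t-t'|\le K$ then $b^t(w_t-w_{t'})\in B(8\delta)$, so $w_t=w_{t'}$.
By Lemma \ref{lem:dir}(3), $b^tw_t$ is neutral for at most $2k(n/K+1)=o(n)$ times. So it is stable
for at least $\eps n/3$ times, or unstable for at least $\eps n/3$ times. The second case is the
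first one for $b^{n+1}z$, with time reversed and the axes exchanged. It is therefore enough to
show that the $z$ in the first case are negligible.

Choose one $y$ for each such $z$. Sort these $z$ into classes according to the cell, the class
of $g_{z,p}^{-1}y$ modulo $\Z_p^2$, and the marks of the set of stable times. There are at most
$q^{(\eps/5+o(1))n}$ classes. Let $z,z'$ lie in one class, put $g=g_zg_{z'}^{-1}$, and let $t$ be
a mark with $\theta_t(z)=\theta_t(z')$. By Lemma \ref{lem:dir}(1), $b^tgb^{-t}$ is integral at
every prime. Also $g_py'\in y+\Z_p^2$. Therefore
\[
b^tgw_t'=(b^tgb^{-t})\,b^tw'_t\in y+B(5\delta).
\]
As $b^tz$ is thick, $gw'_t=w_t$. Lemma \ref{lem:dir}(2) now gives
$\theta_{t+k}(z)=\theta_{t+k}(z')$.

Within a class, then, $\theta_t$ determines $\theta_{t+k}$ at each of the $L\ge\eps n/(3k)$ marks.
So $\theta_{n+k}$ takes at most $2q^{2(n+k)-2Lk}\le q^{(2-2\eps/3+o(1))n}$ values on the class.
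Since $\eps/5<2\eps/3$, the union of all classes is negligible by Lemma \ref{lem:linnik}.
\end{proof}

\subsection{Choice of Scales}\label{sec:scales}
We next find a scale at which the returns under $a$ have few long gaps. Fix an integer
$M\ge2/\beta^2$, and put $\gamma=\beta/M$ and $\eps=\gamma^2/2$. Let
$n_j=\lfloor\kappa^j\log D\rfloor$ and consider the $M$ triples
\[
(n,n',n'')=(n_{2j-1},n_{2j},n_{2j+1}),\qquad1\le j\le M .
\]
Fix $\kappa>0$ so small that all these integers are logarithmic and each triple satisfies
\begin{equation}\label{eq:scales}
q^{10n'}\le p^{\beta n/2},\qquad p^{2n''}\le q^{\eps n'/10}.
\end{equation}
Let $W$ be the set of $z\in W_0$ such that, for each of the $M$ values of $n'$,
\begin{itemize}
\item[(W1)] $b^tz\in Z$ for at least $\gamma n'$ of the times $t\in[1,n']$;
\item[(W2)] $z$ has the property of Lemma \ref{lem:sparse} for $\eps$ and $n'$.
\end{itemize}
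By Lemmas \ref{lem:soft}(2) and \ref{lem:sparse}, $\mu(W)\ge4\beta-M\gamma-o(1)=3\beta-o(1)$.

Let
\[
R(z)=\min\{s\ge0:a^sz\in W\}+\min\{s\ge1:a^{-s}z\in W\}\in[1,\infty]
\]
be the length of the gap between visits to $W$ in which $z$ lies. The $M$ sets $\{n''<R\le n\}$
are disjoint, so one of them has measure at most $1/M$. Fix the corresponding triple. Let $\Omega$
be the set of $z\in W$ such that
\begin{itemize}
\item[($\Omega$1)] $a^sz\in W$ for at least $\beta n$ of the times $s\in[1,n]$;
\item[($\Omega$2)] $n''<R(a^sz)\le n$ for at most $\beta n$ of these times.
\end{itemize}
Lemma \ref{lem:soft}(2) and Markov's inequality give
\begin{equation}\label{eq:Omega}
\mu(\Omega)\ge3\beta-\beta-\frac1{M\beta}-o(1)\ge\beta .
\end{equation}

\subsection{Counting Directions}
Sort $\Omega$ into classes according to the cell of $z$, the reduction of $\phi_{z,q}$ modulo
$q^{2n'}$, and the marks $0=s_1<\dots<s_L$ of $\{s\in[0,n]:a^sz\in W\}$. The group
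$\bP(\Z/q^{2n'}\Z)$ has at most $q^{10n'}$ elements. By \eqref{eq:scales} there are at most
\begin{equation}\label{eq:classes}
p^{(\beta/2+o(1))n}
\end{equation}
classes. The position of the torsion point at time $s$ is recorded by the lattice coset
\[
C_s(z)=\phi_{z,p}^{-1}(a^{-s}\Z_p^2)\subset\Q_p^2 ,\qquad C_0(z)=\Z_p^2 .
\]

\begin{lem}\label{lem:step}
Let $z$ range over one class, and let $s$ be a mark.
\begin{enumerate}
\item $C_s(z)$ determines $\theta_{s+k}(z)$.
\item Let $s-d$ be the preceding mark. Given $C_{s-d}(z)$ and $\theta_s(z)$, there are at most
$p^d$ possibilities for $C_s(z)$. If $d\le2n''$, there are at most $2/\gamma$.
\end{enumerate}
\end{lem}
\begin{proof}
For $z,z'$ in the class, the grids $\zeta=a^sz$ and $\zeta'=a^sz'$ lie in $W$. The affine map
\[
\psi=a^s\phi_z\phi_{z'}^{-1}a^{-s}
\]
sends $\zeta'$ to $\zeta$, and
\begin{equation}\label{eq:coset}
C_s(z')=\phi_{z,p}^{-1}a^{-s}\psi_p(\Z_p^2).
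\end{equation}
Since $\psi_q\equiv e\pmod{q^{2n'}}$ and $K\le n'$, the map $b^t\psi_qb^{-t}$ preserves
$q^K\Z_q^2$ for $0\le t\le n'$. Hence, if $\psi_p(\Z_p^2)=y+\Z_p^2$ for some $y\in\Q_p^2$, then
\begin{equation}\label{eq:transport}
b^t\psi b^{-t}\,B(\delta;K,K)\subset y+B(2\delta;0,K)\qquad(0\le t\le n').
\end{equation}

(1) If $C_s(z)=C_s(z')$, then by \eqref{eq:coset} we may take $y=0$. For $t=0$ and $t=t_0$,
\eqref{eq:transport} and thickness show that $b^t\psi b^{-t}$ maps $v(b^t\zeta')$ to
$v(b^t\zeta)$. So the linear part $a^sg_zg_{z'}^{-1}a^{-s}$ of $\psi$ maps $w(\zeta')$ to
$w(\zeta)$. Both vectors are stable, and Lemma \ref{lem:dir}(2) gives
$\theta_{s+k}(z)=\theta_{s+k}(z')$.

(2) Fix $z$, and let $z'$ range over the members of the class with the same $C_{s-d}$ and
$\theta_s$. By Lemma \ref{lem:dir}(1) the linear part of $\psi_p$ lies in $\bG(\Z_p)$. So
$\psi_p(\Z_p^2)=y+\Z_p^2$ with $y=\psi_p(0)$. By \eqref{eq:coset}, $y\bmod\Z_p^2$ determines
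$C_s(z')$. The equality $C_{s-d}(z)=C_{s-d}(z')$ says that $a^{-d}\psi_pa^d$ preserves $\Z_p^2$.
Thus $y\in a^d\Z_p^2$, which leaves $p^d$ classes modulo $\Z_p^2$.

Now let $d\le2n''$, and put
\[
I(y)=\{t\in[1,n']:b^t\zeta\text{ meets }y+B(2\delta;0,K)\}.
\]
By (W1) for $\zeta'$ and \eqref{eq:transport}, every $y$ that occurs has $\#I(y)\ge\gamma n'$.
Suppose that $y_1,y_2$ occur and are distinct modulo $\Z_p^2$. By \eqref{eq:scales},
$1<\|y_1-y_2\|\le p^d\le q^{\eps n'/10}$. For $t\in I(y_1)\cap I(y_2)$ the lattice
$b^t\Lambda_\zeta$ meets $y_1-y_2+B(4\delta;0,K)$. By (W2) for $\zeta$, there are at most
$\gamma^2n'/2$ such $t$. Lemma \ref{lem:soft}(1) shows that at most $2/\gamma$ classes
$y\bmod\Z_p^2$ occur.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:noncon}]
Fix a class and put $d_j=s_{j+1}-s_j$. Call the $j$-th step \emph{long} if $d_j>2n''$. The last
visit to $W$ before time $s_{j+1}$ occurs in $[s_j,s_j+k)$. So in a long step all but at most $k$
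of the times $s\in(s_j,s_{j+1}]$ satisfy $n''<R(a^sz)\le n$. There are at most $n/n''=O(1)$ long
steps. By ($\Omega$2) their total length is at most $\beta n+O(k)$.

We count the values of $\theta_{n+k}$ on the class by choosing in turn
\[
\theta_{s_2},\ C_{s_2},\ \theta_{s_3},\ C_{s_3},\ \dots,\ \theta_{s_L},\ C_{s_L},\ \theta_{n+k},
\]
starting from $C_{s_1}=\Z_p^2$. By Lemma \ref{lem:step}(1) there are at most $p^{2(d_j-k)}$
choices for $\theta_{s_{j+1}}$, and at most $p^{2(n-s_L)}$ for $\theta_{n+k}$. By Lemma
\ref{lem:step}(2) there are at most $p^{d_j}$ choices for $C_{s_{j+1}}$ in a long step, and at
most $2/\gamma$ in any other step. We have $Lk\ge\beta n$ by ($\Omega$1), and $L,k=o(n)$. So the
number of values is at most
\[
p^{2n-2(L-1)k}\cdot p^{\beta n+O(k)}\cdot(2/\gamma)^L\le p^{(2-\beta+o(1))n}.
\]
By \eqref{eq:classes}, $\theta_n$ takes at most $p^{(2-\beta/2+o(1))n}$ values on $\Omega$. The
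grids in $\Omega$ are thick, so $\Omega$ is negligible by Lemma \ref{lem:linnik}. This contradicts
\eqref{eq:Omega}.
\end{proof}

\section{Equidistribution of Packets}\label{sec:end}
\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:normal} we may assume that the packets are normalized. For $0\ne m\in\Z^r$, the
packets $\pi_m(\cH_i)$ are normalized and satisfy $D,N\to\infty$. They have the same projection to
$[\bG(\A)]$ as $\cH_i$. By Proposition \ref{prop:base} the projected measures converge to the Haar
probability measure. The map $[\bP^r(\A)]\to[\bG(\A)]$ is proper, so the sequence $\mu_i$ is tight.

Let $\mu_\infty$ be a limit point. It is an $\langle a,b\rangle$-invariant probability measure that
projects to the Haar measure. Theorem \ref{thm:noncon} gives $\mu_\infty(\pi_m^{-1}\cS)=0$ for
every $0\ne m\in\Z^r$. By Proposition \ref{prop:rigid}, $\mu_\infty$ is the Haar measure.
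\end{proof}

\end{document}
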